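\documentclass{article}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exmpl}{Example}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\begin{center}
{\bf A short proof that dyadic planes and Dirichlet-type sets are uniqueness
sets for multiple Walsh series converging over cubes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
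\end{center}

A.D.~Kazakova proved that hyperplanes parallel to the coordinate ones, all other
dyadic planes, and two families of Dirichlet-type sets are uniqueness sets
($U$-sets) for multiple Walsh series under convergence over cubes. We obtain all
these results by one short argument, based on an elementary estimate for Walsh
polynomials in one variable. The same argument shows that every finite union of
dyadic planes is a $U$-set. An example shows that a union of two closed $U$-sets
need not be one.

Bibliography: 11 titles.

Keywords: Walsh system, uniqueness sets, convergence over cubes, dyadic planes,
Dirichlet sets

\section{Introduction}

A set $E$ is a $U$-set for an orthogonal system if the only series in this system
that converges to zero outside $E$ is the zero series. For multiple series the
notion depends on the mode of convergence. Large classes of $U$-sets are known for
convergence over rectangles; see \cite{Tet} for trigonometric series and
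\cite{Luk89,Kho} for Walsh series.

Convergence over cubes carries much less information. For instance, the
coefficients of an everywhere convergent multiple Walsh series may grow
arbitrarily fast \cite{Pl12}. On the power $\G^d$ of the dyadic group,
S.F.~Lukomskii showed that the empty set is a $U$-set for this convergence (see
\cite{Kaz} for the history), and M.G.~Plotnikov extended this to finite sets
\cite{Pl07}. The next results came later.

\medskip
Theorem A (Plotnikov \cite{Pl10}). Countable sets and the Dirichlet sets
$\{\bg\colon W_{2^{k_i}\one}(\bg)=1 \text{ for all } i\}$, $k_i\to\infty$, are
$U$-sets for convergence over cubes.

\medskip
Theorem B (Plotnikov \cite{Pl17}). Finite unions of hyperplanes parallel to the
coordinate ones are $U$-sets for convergence over rectangles whose side ratios do
not exceed a given $\lambda>1$.

\medskip
Theorem C (Lukomskii \cite{Luk21}). A line parallel to a coordinate axis is a
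$U$-set for convergence over cubes.

\medskip
Lukomskii asked whether the line can be replaced by a plane of higher dimension.
The answer is part of the following result, whose sets are described in
Section~\ref{sets}.

\medskip
Theorem D (Kazakova \cite[Theorems 3--7, Corollaries 1--3]{Kaz}). All cosets of
the subgroups \eqref{WD1}--\eqref{Q} are $U$-sets for convergence over cubes. In
particular, so is $\{\bx\}\times\G^m$ for every $m\le d-1$ and $\bx\in\G^{d-m}$.

\medskip
The proof in \cite{Kaz}, the only one known to us, rests on two continuity
theorems for the quasimeasure of the series. The first is proved by an induction
that starts from a theorem of \cite{Pl10} and uses Egorov's theorem, density
points and an expansion of a product of Dirichlet kernels. The second needs
multidimensional averaging identities. Inclined planes require a further geometric
argument.

We give a proof of Theorem D that uses none of these tools. The main observation
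is Lemma~\ref{descent}: if $N$ has boundedly many nonzero binary digits, then the
sides of a partial sum of order close to $N$ can be shortened, one side and one
unit at a time, without losing convergence to zero. Each such step removes only
the last term of a polynomial in one variable. Differences of the resulting sums
isolate a slice of the series, and that slice converges to zero everywhere.

Section~\ref{prelim} contains the definitions and three lemmas. Theorem D is
proved in Sections~\ref{sets}--\ref{usets}, together with its extension to
disjoint closed pieces \cite[Theorem 8]{Kaz}. Section~\ref{unions} is a supplement
on intersecting sets. It answers the question raised in \cite[Section 3.3]{Kaz}
about crosses and other unions of dyadic planes, and it carries Theorem B over to
convergence over cubes.

Several ideas are borrowed. The use of characters that are constant on $E$
together with a Cantor--Lebesgue type statement follows \cite{Yon,Pl10,Kaz}.
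Applying nested cubes to the remaining variables follows \cite{Kaz}.
Lemma~\ref{nested} and formal multiplication (see, e.g., \cite{Kho}) are standard.
Lemma~\ref{top} is a variant of a familiar bound for polynomials on the Boolean
cube \cite{NS}; averaging over changes of digits is used, in $d$ variables at
once, in \cite[Lemma 3]{Pl10} and \cite[Lemma 2.1]{Kaz}. Treating the variables
one at a time is in the spirit of \cite{Tet}. No result of these papers is used in
our proofs.

\section{Notation, main definitions, and auxiliary facts}\label{prelim}

\subsection{Notation}

Let $\N_0:=\N\cup\{0\}$. The binary digits of $n\in\N_0$ are denoted by $n_k$, and
$\#n:=\sum_k n_k$. Coordinates of vectors carry upper indices, and inequalities
between vectors are coordinatewise. The $j$th unit vector is $\bu_j$; further,
$\one_I:=\sum_{j\in I}\bu_j$ and $\one:=(1,\dots,1)$. The sign $\oplus$ denotes
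digitwise addition modulo $2$, in each coordinate.

\subsection{Main definitions}

\subsubsection{}
The dyadic group is $\G=\{0,1\}^{\N_0}$ with the operation $\oplus$, the product
topology and the Haar probability measure $\mu$. A \emph{cube of rank $k$} in
$\G^d$ is obtained by fixing the digits $0,\dots,k-1$ of all coordinates. The
Walsh functions
\[
W_{\bn}(\bg):=\prod_{j=1}^d\prod_{k\ge0}(-1)^{n^j_k g^j_k},\qquad \bn\in\N_0^d,
\]
are the characters of $\G^d$, and $W_{\bn}W_{\bp}=W_{\bn\oplus\bp}$. Their finite
linear combinations, the \emph{polynomials}, are exactly the locally constant
functions. For a series $S=\sum_{\bn}c_{\bn}W_{\bn}$ with complex coefficients put
\[
S_{\mathbf N}:=\sum_{\bn<\mathbf N}c_{\bn}W_{\bn},\qquad S_N:=S_{N\one}.
\]
Convergence over cubes is convergence of $S_N$. We write $S=0$ if all $c_{\bn}$
are zero.

\subsubsection{}
We say that $S$ \emph{vanishes outside} $E$ if there is an $s$ such that
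$S_{2^sN}(\bg)\to0$ as $N\to\infty$ for every $\bg\notin E$. If this forces $S=0$,
we call $E$ a \emph{strong $U$-set}. Every subset of a strong $U$-set is a strong
$U$-set, and hence a $U$-set for convergence over cubes.

\subsubsection{}
Put $W_{\bp}S:=\sum_{\bn}c_{\bn\oplus\bp}W_{\bn}$, and define the \emph{formal
product} $fS$ for any polynomial $f$ by linearity. If $\bp<2^s\one$ and
$2^s\mid N$, then $\bn\mapsto\bn\oplus\bp$ permutes the indices $\bn<N\one$. Hence
\begin{equation}\label{product}
(W_{\bp}S)_N=W_{\bp}\,S_N\qquad(\bp<2^s\one,\ \ 2^s\mid N).
\end{equation}
Thus $(fS)_{2^sN}=fS_{2^sN}$ for all $N$ once $s$ is large, and so
\begin{equation}\label{local}
\text{if $S$ vanishes outside $E$, then $fS$ vanishes outside $E\cap\{f\ne0\}$.}
\end{equation}
We call $\bp$ a \emph{period} of $S$ if $W_{\bp}S=\pm S$. The periods form a group
under $\oplus$.

\subsubsection{}
For $J\subset\{1,\dots,d\}$, a \emph{$J$-plane} is obtained by fixing all
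coordinates outside $J$. A $\{j\}$-plane is called a \emph{$j$-line} and is
identified with $\G$. A closed set $E$ is \emph{regular} if, for every $j$, each
$j$-line either lies in $E$ or meets $E$ in a set of measure zero.

\subsection{Auxiliary statements}

The lemmas hold in every dimension $d\ge1$.

\begin{lemma}\label{nested}
If $k_i\to\infty$ and $S_{2^{k_i}}\to0$ everywhere, then $S=0$. In particular, the
empty set is a strong $U$-set.
\end{lemma}

\begin{proof}
The sum $S_{2^k}$ is constant on each cube of rank $k$, and its value there is the
mean of the values of $S_{2^{k+1}}$ on the subcubes of rank $k+1$. If $S\ne0$,
then $|S_{2^l}|=\delta>0$ on some cube of some rank $l$. We can therefore choose
nested cubes of ranks $k\ge l$ on which $|S_{2^k}|\ge\delta$. The hypothesis fails
at their common point.
\end{proof}

\begin{lemma}\label{top}
Let $P=\sum_{n\le M}\gamma_nW_n$ be a polynomial on $\G$. Then
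$\mu\{|P|\ge|\gamma_M|\}\ge2^{-\#M}$.
\end{lemma}

\begin{proof}
The subgroup $H:=\{h\in\G\colon h_k\le M_k\text{ for all }k\}$ has $2^{\#M}$
elements. If $n<M$, then $n_k=0$ and $M_k=1$ for some $k$, so the character
$W_nW_M$ is nontrivial on $H$ and sums to zero over every coset of $H$. The mean
of $PW_M$ over every coset is therefore $\gamma_M$. Hence every coset meets the
set $\{|P|\ge|\gamma_M|\}$, that is, $2^{\#M}$ translates of this set cover $\G$.
\end{proof}

\begin{lemma}\label{descent}
Let $E$ be regular, let $L,N_i\in\N$, and let $\sup_i\#N_i<\infty$. If
$S_{N_i+L}\to0$ outside $E$, then $S_{N_i\one+\bw}\to0$ outside $E$ for every
$\bw\in\{0,\dots,L\}^d$.
\end{lemma}

\begin{proof}
The assertion holds for $\bw=L\one$, so it suffices to pass from $\bw$ to
$\bw-\bu_j$ when $w^j\ge1$. Fix $\bg\notin E$. On the $j$-line through $\bg$, the
sum $S_{N_i\one+\bw}$ is a polynomial
\[
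P_i=\sum_{n\le M_i}\gamma_{i,n}W_n,\qquad M_i:=N_i+w^j-1,\qquad
\#M_i\le\#N_i+L.
\]
This line does not lie in $E$, so $P_i\to0$ almost everywhere, and hence in
measure. By Lemma~\ref{top}, $\gamma_{i,M_i}\to0$. Therefore
\[
S_{N_i\one+\bw-\bu_j}(\bg)=P_i(g^j)-\gamma_{i,M_i}W_{M_i}(g^j)\to0.\qedhere
\]
\end{proof}

\section{Main results}

\subsection{Dirichlet-type sets and dyadic planes}\label{sets}

We use sequences $N_i\in\N$ with the following property:
\begin{equation}\label{N}
\sup_i\#N_i<\infty,\quad\text{and each power of $2$ divides $N_i$ for all large $i$.}
\end{equation}
Let $\emptyset\ne I\subset\{1,\dots,d\}$. The subgroups in Theorem D are
\begin{gather}
\{\bg\colon W_{2^{k_i}\one_I}(\bg)=1\text{ for all }i\},
   \quad k_i\to\infty;\label{WD1}\\
\{\bg\colon W_{N_i\one}(\bg)=1\text{ for all }i\},
   \quad (N_i)\text{ as in \eqref{N}};\label{WD2}\\
\{\bg\colon g^j=0\text{ for all }j\in I\};\label{P}\\
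\{\bg\colon g^j_{k+q_l-q_j}=g^l_k
   \text{ for all $k\ge0$ and all $j,l\in I$ with $q_j\le q_l$}\}.\label{Q}
\end{gather}
In \eqref{Q}, $|I|\ge2$ and the numbers $q_j\in\N_0$ are fixed. With $m=d-|I|$,
these are the sets $WD^{d-m}(2^K\one)\times\G^m$, $WD^d(\mathbf N)$, $P_m$ and
$Q_{m,\mathbf q}$ of \cite{Kaz}; equal $q_j$ give the diagonal plane $D_m$. Cosets
of \eqref{P} and \eqref{Q} are called \emph{dyadic planes}.

One notion covers all four families. A sequence $\bp_i\in\N_0^d$ is
\emph{admissible} with \emph{leading set} $J\ne\emptyset$ if
\[
p_i^j=N_i\quad(j\in J),\qquad p_i^j<N_i\quad(j\notin J),
\]
where $(N_i)$ satisfies \eqref{N} and, unless $J=\{1,\dots,d\}$, consists of
powers of $2$.

\subsection{On series with periodic coefficients}

\begin{theorem}\label{periodic}
Let $S$ have an admissible sequence of periods $\bp_i$ with leading set $J$. If
$S$ vanishes outside a regular set $E$ that contains no $J$-plane, then $S=0$.
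\end{theorem}

\begin{proof}
We may assume that $J=\{1,\dots,r\}$. Write $\bg=(\bx,\by)\in\G^r\times\G^{d-r}$
and $\bp_i=(N_i\one,\bp_i')$. Fix $\ba\in\N_0^r$. We must show that the slice
\[
T:=\sum_{\bb\in\N_0^{d-r}}c_{(\ba,\bb)}W_{\bb}
\]
is zero. (For $r=d$, the slice and all its partial sums are the number $c_{\ba}$.)

Take $L=2^s>\max_j a^j$ with $s$ so large that $S_{LN}\to0$ outside $E$. By
\eqref{N}, $N_i\to\infty$, and we may assume that $L\mid N_i$ for all $i$. Then
$S_{N_i+L}\to0$ outside $E$. Taking a first difference in each of the first $r$
indices, we get
\begin{multline}\label{diff}
\sum_{\boldsymbol\sigma\in\{0,1\}^r}(-1)^{r-\sigma^1-\dots-\sigma^r}
S_{N_i\one+(\ba+\boldsymbol\sigma,\mathbf 0)}(\bx,\by)\\
=W_{N_i\one+\ba}(\bx)\sum_{\bb<N_i\one}c_{(N_i\one+\ba,\bb)}W_{\bb}(\by).
\end{multline}
By Lemma~\ref{descent}, the left-hand side tends to zero for $(\bx,\by)\notin E$.

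Since $N_i\one+\ba=N_i\one\oplus\ba$ and $\bp_i$ is a period, we have
$c_{(N_i\one+\ba,\bb)}=\pm c_{(\ba,\bb\oplus\bp_i')}$, with a sign depending only
on $i$. If $r<d$, then $N_i$ is a power of $2$ and $\bp_i'<N_i\one$, so
\eqref{product} shows that the last sum in \eqref{diff} is
\[
\pm(W_{\bp_i'}T)_{N_i}(\by)=\pm W_{\bp_i'}(\by)\,T_{N_i}(\by).
\]
If $r=d$, this sum is $\pm c_{\ba}$. In both cases the modulus of \eqref{diff} is
$|T_{N_i}(\by)|$.

As $E$ contains no $J$-plane, for every $\by$ there is an $\bx$ with
$(\bx,\by)\notin E$. Thus $T_{N_i}\to0$ everywhere. This gives $T=0$, directly if
$r=d$ and by Lemma~\ref{nested} if $r<d$.
\end{proof}

\subsection{On $U$-sets for convergence over cubes}\label{usets}

\begin{theorem}\label{main}
Let $(\bp_i)$ be admissible, and let each coordinate sequence $(p_i^j)_i$ be either
identically zero or unbounded. Then, for any signs $\varepsilon_i=\pm1$,
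\[
E:=\{\bg\in\G^d\colon W_{\bp_i}(\bg)=\varepsilon_i\text{ for all }i\}
\]
is a strong $U$-set.
\end{theorem}

\begin{proof}
Let $A\subset\G$ be the section of the closed set $E$ by a $j$-line. If
$p_i^j\equiv0$, then $A$ is $\G$ or $\emptyset$. Suppose that $(p_i^j)_i$ is
unbounded, as it is for every $j$ in the leading set $J$. Each $W_{p_i^j}$ is
constant on $A$, so $\mu(A)=\bigl|\int_AW_{p_i^j}\,d\mu\bigr|$ for all $i$, and
Bessel's inequality gives $\mu(A)=0$. Hence $E$ is regular and contains no
$J$-plane.

Let $S$ vanish outside $E$. The polynomial $1-\varepsilon_iW_{\bp_i}$ is zero on
$E$, so $(1-\varepsilon_iW_{\bp_i})S=0$ by \eqref{local} and Lemma~\ref{nested}.
Thus all $\bp_i$ are periods of $S$, and Theorem~\ref{periodic} gives $S=0$.
\end{proof}

\begin{cor}[Theorem D]\label{D}
Every coset of each of the subgroups \eqref{WD1}--\eqref{Q} is a strong $U$-set,
and hence a $U$-set for convergence over cubes.
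\end{cor}

\begin{proof}
For \eqref{P} choose any $j\in I$. For \eqref{Q} choose distinct $j,l\in I$ with
$q:=q_l-q_j\ge0$. The following sequences satisfy the hypotheses of
Theorem~\ref{main}:
\[
\begin{array}{c|c|c}
\text{subgroup}&\bp_i&\text{leading set}\\ \hline
\eqref{WD1}&2^{k_i}\one_I&I\\
\eqref{WD2}&N_i\one&\{1,\dots,d\}\\
\eqref{P}&2^i\bu_j&\{j\}\\
\eqref{Q}&2^{i+q}\bu_j+2^i\bu_l&\{j,l\}\text{ if }q=0,\quad\{j\}\text{ if }q>0
\end{array}
\]
Each $W_{\bp_i}$ equals $1$ on the subgroup, so it equals a constant
$\varepsilon_i$ on the coset. The coset therefore lies in a set $E$ from
Theorem~\ref{main}.
\end{proof}

\begin{cor}\label{disjoint}
A finite union of pairwise disjoint closed subsets of such cosets is a strong
$U$-set.
\end{cor}

\begin{proof}
Let $S$ vanish outside the union. By compactness, there is a $k$ such that each
cube $\Delta$ of rank $k$ meets at most one of the subsets. The indicator
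$\chi_\Delta$ is a polynomial, and $\chi_\Delta S=0$ by \eqref{local} and
Corollary~\ref{D}. Summing over $\Delta$ gives $S=0$.
\end{proof}

\subsection{Unions of intersecting sets and a counterexample}\label{unions}

\begin{theorem}\label{union}
Let $E_1,\dots,E_n$ be cosets of subgroups of the form \eqref{WD1}--\eqref{Q}.
Their union $E$ is a strong $U$-set in each of the following cases:

{\rm(a)} the same set $I$ is used for all of them;

{\rm(b)} all of them are dyadic planes.
\end{theorem}

\begin{proof}
In case (b) we first enlarge the planes so that $|I|=1$ in \eqref{P} and $|I|=2$
in \eqref{Q}. Let $I_\nu$ be the set $I$ used for $E_\nu$, with
$I_\nu:=\{1,\dots,d\}$ for \eqref{WD2}. For $j\notin I_\nu$, a $j$-line lies in
$E_\nu$ or misses it. For $j\in I_\nu$, it meets $E_\nu$ in a null set: the
section is finite for a plane, and the other two cases were treated in the proof
of Theorem~\ref{main}. Hence $E$ is regular. By Fubini's theorem, $E$ contains no
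$J$-plane if $J$ meets every $I_\nu$.

We use induction on $n$; the case $n=0$ is Lemma~\ref{nested}. Let $S$ vanish
outside $E$. If $W_{\bp}$ equals a constant $\varepsilon$ on some $E_\nu$, then
$(1-\varepsilon W_{\bp})S$ vanishes outside the union of the other sets, so $\bp$
is a period of $S$. By Theorem~\ref{periodic}, it remains to find an admissible
sequence of periods whose leading set meets every $I_\nu$. In case (a) take the
sequence for $E_1$ from the table.

In case (b) we build a set $J$ and, for all large $k$, periods $\bv_k$ such that
\begin{equation}\label{v}
v_k^j=2^k\ \ (j\in J),\qquad v_k^j<2^k\ \ (j\notin J),\qquad
2^{k-C}\mid v_k^j\ \ (1\le j\le d),
\end{equation}
where $C$ does not depend on $k$. Among the sets $I_\nu$ of the planes of type
\eqref{P}, or of type \eqref{Q} with $q=0$, choose a maximal disjoint family. Let
$J$ be its union, possibly empty. Then $J$ meets all these $I_\nu$, and the
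periods $\bv_k:=2^k\one_J$ satisfy \eqref{v} with $C=0$.

Now go through the remaining planes. Such a plane has $I_\nu=\{j,l\}$ and supplies
the periods $2^t\bu_j+2^{t-q}\bu_l$, $t\ge q$, where $q>0$. If $I_\nu$ meets $J$,
do nothing. Otherwise, for $k\ge C+q$, add to $\bv_k$ (in the sense of $\oplus$)
these periods for all positions $t$ of nonzero digits of $2^k\oplus v_k^j$. All
such $t$ lie in $[k-C,k]$. The $j$th coordinate becomes $2^k$ and the $l$th stays
below $2^k$, so \eqref{v} holds with $J\cup\{j\}$ and $C+q$ in place of $J$ and
$C$. At the end $J$ meets every $I_\nu$, and $(\bv_k)$ is the required sequence.
\end{proof}

Some restriction on the sets is necessary. The following example uses a product of
one-dimensional series, a known way of producing multiple null series (see the
introduction of \cite{KP}).

\begin{exmpl}\label{ex}
Let $d=2$, and let $K_1$ and $K_2$ be the sets of odd and of even positive
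integers. The sets
\[
E_j:=\{\bg\colon g^j_k=0\text{ for all }k\in K_j\},\qquad j=1,2,
\]
have the form \eqref{WD1}, so they are closed $U$-sets. Let $F^j:=\sum W_n$, the
sum being over all $n\in\N_0$ whose nonzero digits have positions in $K_j$. The
nonzero double series $S:=F^1(g^1)F^2(g^2)$ has
$S_N(\bg)=F^1_N(g^1)F^2_N(g^2)$. If $2^t\le N<2^{t+1}$, choose $j$ with
$t\notin K_j$. Then
\[
F^j_N(g^j)=F^j_{2^t}(g^j)=\prod_{k\in K_j,\ k<t}\bigl(1+(-1)^{g^j_k}\bigr).
\]
So, if $\bg\notin E_1\cup E_2$, then $S_N(\bg)=0$ for all large $N$. Hence
$E_1\cup E_2$ is not a $U$-set for convergence over cubes.
\end{exmpl}

\begin{remark}
Theorem 8 of \cite{Kaz} is stated for pairwise disjoint subsets of the cosets in
Theorem D. Its proof separates them by small cubes, which presupposes disjoint
closures; that statement is Corollary~\ref{disjoint}. If one set $I$ is used
throughout, Theorem~\ref{union}(a) gives the statement for arbitrary subsets. With
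neither proviso it fails, as the sets $E_1$ and $E_2\setminus E_1$ from
Example~\ref{ex} show.
\end{remark}

\end{document}
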